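# A Short Proof that Steiner Tree is Polynomial when Terminals Avoid a Rooted $K_4$-Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenland, Nederlof and Koana [IPEC 2024] proved that Steiner Tree can be solved in $O(n^4)$ time on $n$-vertex graphs that have no $K_4$-minor with a terminal in each branch set. We give a short, self-contained proof. We grow a cycle through the terminals, and whenever a 2-cut prevents this, we replace one of its sides by a weighted path with three edges. The classical dynamic program for terminals on one face then applies without modification.

## 1 Introduction

An instance of Steiner Tree consists of an $n$-vertex graph $G$, weights $w:E(G)\to\mathbb R_{\ge0}$, and a set $T\subseteq V(G)$ of *terminals*. A *solution* is an edge set that connects all terminals, and the goal is a solution of minimum weight. The algorithm of Dreyfus and Wagner [3] does dynamic programming over all subsets of $T$. Erickson, Monma and Veinott [4] showed that if $G$ is planar and the terminals lie on one face, then the intervals of terminals along that face suffice, which gives polynomial time.

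**Rooted Minors.** A *rooted $K_4$-minor* consists of four disjoint, connected, pairwise adjacent vertex sets, called *branch sets*, each containing a terminal. Fabila-Monroy and Wood [5] characterized its existence for four terminals. Groenland, Nederlof and Koana [7] showed that its absence can replace the geometric hypothesis of [4]. Their result is a motivating case for the question of which excluded rooted minors make Steiner Tree tractable [6, Question 1.4].

**Our Result.** We give a simpler proof of the main theorem of [7], with the same running time.

**Theorem 1.** *Instances of Steiner Tree with no rooted $K_4$-minor can be solved in $O(n^4)$ time.*

We use only Menger's theorem and the textbook algorithms for augmenting paths, shortest paths and blocks.

**Our Approach.** The proof in [7] recurses until the graph is 3-connected, recording each removed part as a *virtual edge* with four costs. It must then route a cycle through the virtual edges as well as the terminals. Two subtrees of a solution can touch the same virtual edge, so its dynamic program must also handle overlapping intervals with states at their ends. These two tasks take up most of that proof.

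We avoid both. Up to an additive constant, the four costs of a removed part are realized by an ordinary path with two inner terminals (Lemma 6). Hence every subproblem is again an instance of Steiner Tree. We also never make the graph 3-connected. We use a 2-cut only when it stops a terminal from joining the current cycle (Lemma 4), and the replacement path then becomes part of that cycle.

Several ingredients come from earlier work.

- The four costs and their recursive computation on the smaller side are from [7], where a rule like Lemma 5 merges parallel virtual edges. Such boundary states go back to Wald and Colbourn [11].
- Replacing a part by a smaller one that is equivalent up to a constant is a standard idea [1], and separator-based reductions for Steiner Tree appear in [10].
- The minor in Lemma 4 is the configuration that ends the proof of the cycle lemma in [7]. Cycles through terminals are also grown by ears in [9].
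- Lemma 3 is from [5], Lemma 7 is close to the reductions in [5, Section 5], and the dynamic program is that of [3, 4].

Our contribution is the three-edge path and its combination with cycle growing in 2-connected graphs.

## 2 Preliminaries

Graphs are simple: among parallel edges we keep a lightest one. Adding, subtracting and comparing weights takes unit time. We write $\operatorname{opt}(G)$ for the minimum weight of a solution and $\operatorname{dist}$ for weighted distance. When a connected set containing a terminal is contracted, the new vertex is a terminal.

Call an instance *admissible* if it has no rooted $K_4$-minor. The following is immediate from the definition.

**Observation 2.** *Admissibility is preserved by deleting vertices or edges, contracting edges, and turning terminals into non-terminals.*

An *ear* of a subgraph $K$ is a path with two distinct ends in $K$ and with no other vertex and no edge in $K$. We use the fan form of Menger's theorem [2, Section 3.3]: if $G$ is 2-connected, $K$ has at least two vertices and $t\notin V(K)$, then $K$ has an ear through $t$. Two augmenting-path searches find such an ear in $O(n^2)$ time.

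The next lemma is [5, Lemma 7]. Our proof uses a contraction step from there and then finishes more directly.

**Lemma 3.** *Let $C$ be a cycle containing distinct terminals $a,b,c,d$ in this order. If some $a$–$c$ path $P$ is vertex-disjoint from some $b$–$d$ path $Q$, then there is a rooted $K_4$-minor.*

*Proof.* We use induction on the length of $C$. Suppose that some edge of $C$ does not join a vertex of $P$ to a vertex of $Q$. Then it does not join two of $a,b,c,d$. After contracting it, these four terminals still lie on a cycle in the same order, and the images of $P$ and $Q$ are connected and disjoint. So induction applies.

Otherwise the vertices of $C$ alternate between $P$ and $Q$. The two neighbours of $a$ on $C$ lie on $Q$, and each has its other neighbour on $C$ in $P-a$. Delete an edge of $Q$ between these two vertices, leaving subpaths $Q_b\ni b$ and $Q_d\ni d$. Then $\{a\}$, $P-a$, $Q_b$ and $Q_d$ form a rooted $K_4$-minor. ∎

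## 3 Growing a cycle through the terminals

The following lemma either improves a cycle or finds the 2-cut that prevents this. The *interior* of a path is the path without its ends.

**Lemma 4.** *Let $G$ be 2-connected and admissible, with $|T|\ge4$. Given a cycle $C$ that misses a terminal, we can find one of the following in $O(n^2)$ time:*

1. *a cycle with more terminals than $C$;*
2. *vertices $u,v$ and three $u$–$v$ paths $P_1,P_2,P_3$, two of which form $C$, whose interiors each contain a terminal and lie in three different components $A_1,A_2,A_3$ of $G-\{u,v\}$.*

*Proof.* Take an ear of $C$ through a missed terminal, and let $u,v$ be its ends. The union $\Theta$ of $C$ and this ear consists of three internally disjoint $u$–$v$ paths $P_1,P_2,P_3$. If one of them has no terminal in its interior, the other two give outcome 1. So assume that each interior contains a terminal.

If outcome 2 does not hold, take a shortest path $R$ in $G-\{u,v\}$ between two different interiors. It is an ear of $\Theta$, say from $p\in P_1$ to $q\in P_2$.

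*Case 1: $\Theta$ contains at least four terminals.* We show that this is impossible. Let $X_1$ be a minimal subpath of the interior of $P_1$ containing $p$ and a terminal. Define $X_2$ in the same way from $P_2$ and $q$, and let $t$ be a terminal in the interior of $P_3$. Deleting $X_1$, $X_2$ and $t$ from $\Theta$ removes exactly three terminals. It leaves two components $U\ni u$ and $W\ni v$, each adjacent to all of $X_1$, $X_2$ and $t$. One of them, say $U$, contains a terminal. Then
$$X_1\cup(R-q),\qquad X_2,\qquad U,\qquad W\cup\{t\}$$
form a rooted $K_4$-minor, a contradiction.

*Case 2: $\Theta$ contains exactly three terminals.* Then each $P_i$ has exactly one terminal $t_i$, and $C$ has two. Take an ear $Q$ of $\Theta$ through a fourth terminal $t_4$.

Suppose that $R$ or $Q$ has terminals at both ends, say $t_1$ and $t_2$. In $\Theta$, follow $P_1$ from $t_1$ to $u$, then $P_3$ to $v$, and then $P_2$ to $t_2$. Together with that ear, this is a cycle through three terminals, giving outcome 1.

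Otherwise each of $R$ and $Q$ has a non-terminal end. Follow $Q$ from $t_4$ towards such an end until first meeting $\Theta\cup R$. If this happens in the interior of $R$, continue along $R$ to a non-terminal end. Contracting the path just traversed creates a fourth terminal on $\Theta$, and what remains of $R$ is still an ear from $p$ to $q$. The construction of Case 1 now contradicts Observation 2. ∎

## 4 Description of algorithm

Section 4.1 deals with the second outcome of Lemma 4, and Section 4.2 solves the instance once the cycle is complete. Section 4.3 reduces to 2-connected graphs, and Section 4.4 puts the parts together.

### 4.1 Replacing one side of a 2-cut by a path

A *piece* is a connected instance with two distinguished vertices $u$ and $v$. An edge set of a piece has

- *type $\alpha$* if it connects every terminal to $u$;
- *type $\beta$* if it connects every terminal to $v$;
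- *type $\gamma$* if it connects $u$ to $v$ and every terminal to both;
- *type $\delta$* if it connects every terminal to at least one of $u,v$.

A set can have several types. The *profile* $(\alpha,\beta,\gamma,\delta)$ of the piece lists the minimum weights of sets of these four types. Clearly $\delta\le\alpha\le\gamma$ and $\delta\le\beta\le\gamma$. Whenever we compute a profile, we store four edge sets that attain it.

**Lemma 5.** *Let $H_1,H_2$ be edge-disjoint pieces that share only $u$ and $v$, and let $F_i\subseteq E(H_i)$. In the piece $H_1\cup H_2$, the set $F=F_1\cup F_2$ has*

- *type $\delta$ if and only if both $F_i$ have type $\delta$;*
- *type $\gamma$ if and only if one $F_i$ has type $\gamma$ and the other has type $\delta$;*
- *type $\alpha$ if and only if both $F_i$ have type $\alpha$ or $F$ has type $\gamma$, and likewise for $\beta$.*

*Hence, if $H_i$ has profile $(\alpha_i,\beta_i,\gamma_i,\delta_i)$, the profile of $H_1\cup H_2$ is given by*
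$$\begin{aligned}
\delta&=\delta_1+\delta_2, & \gamma&=\min(\gamma_1+\delta_2,\ \delta_1+\gamma_2),\\
\alpha&=\min(\alpha_1+\alpha_2,\ \gamma), & \beta&=\min(\beta_1+\beta_2,\ \gamma).
\end{aligned}$$

*Proof.* A path whose interior avoids $u$ and $v$ stays in one piece. So $F$ connects a terminal to $\{u,v\}$ exactly when the $F_i$ of its own piece does, and $F$ connects $u$ to $v$ exactly when some $F_i$ does. This proves the first two items. If $F$ has type $\alpha$ but not type $\gamma$, then its paths from terminals to $u$ avoid $v$, so both $F_i$ have type $\alpha$. The converse is clear. ∎

Now suppose that Lemma 4 gives outcome 2. For $i\in\{1,2\}$, let $H_i$ be the piece with vertex set $A_i\cup\{u,v\}$, all edges that have an end in $A_i$, and terminal set $T_i=T\cap A_i$. Let $(\alpha,\beta,\gamma,\delta)$ be the profile of $H=H_1\cup H_2$.

Define $G'$ by deleting $A_1\cup A_2$ from $G$ and adding a path $L=uxyv$, where $x$ and $y$ are new terminals and
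$$w(ux)=\gamma-\beta,\qquad w(xy)=\gamma-\delta,\qquad w(yv)=\gamma-\alpha .$$
These weights are non-negative, and the middle one is the largest.

**Lemma 6.** *Given the stored sets for $H$, an optimal solution of $G'$ can be turned into an optimal solution of $G$ in $O(n^2)$ time.*

*Proof.* View $L$ as a piece with terminals $x,y$, and put $\lambda=w(L)-\gamma$. A set of type $\alpha$ in $L$ may omit only $yv$, and one of type $\beta$ only $ux$. A set of type $\gamma$ omits nothing. A set of type $\delta$ may omit any one edge but not two, and $xy$ is the heaviest. So the profile of $L$ is
$$(\alpha+\lambda,\ \beta+\lambda,\ \gamma+\lambda,\ \delta+\lambda).$$

Let $H_0=G-(A_1\cup A_2)$, so that $G=H_0\cup H$ and $G'=H_0\cup L$. By Lemma 5, the profile of $G'$ exceeds that of $G$ by $\lambda$ in every entry. In both graphs $\{u,v\}$ separates two terminals, so the solutions are exactly the sets of type $\alpha$ or $\beta$. Hence $\operatorname{opt}(G')=\operatorname{opt}(G)+\lambda$.

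Take an optimal solution of $G'$. Its part in $L$ has a strongest type, since types $\alpha$ and $\beta$ together imply type $\gamma$ in $L$. Exchange this part for the stored set of that type in $H$. By Lemma 5 the result is a solution of $G$, and its weight is at most $\operatorname{opt}(G')-\lambda=\operatorname{opt}(G)$. ∎

Let $H_i^+$ be the graph $H_i+uv$ with terminal set $T_i\cup\{u,v\}$.

**Lemma 7.** *$H_1^+$, $H_2^+$ and $G'$ are 2-connected and admissible.*

*Proof.* Delete a vertex $z$ from one of these graphs. Every remaining vertex can still reach $\{u,v\}\setminus\{z\}$: for $x$ and $y$ use $L$, and for a vertex of $G$ use a shortest such path in $G-z$. Moreover, $u$ and $v$ lie on a common cycle, so they stay connected if both remain. This proves 2-connectivity.

In $G$, contract one of $A_1,A_2,A_3$ into $u$ and another into $v$. This makes $u$ and $v$ adjacent terminals. By Observation 2, it follows that $H_1^+$ and $H_2^+$ are admissible. So is $H_0^+=G-(A_1\cup A_2)+uv$, with $u$ and $v$ as additional terminals.

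Suppose that $G'$ has a rooted $K_4$-minor. No branch set is contained in $\{x,y\}$, since it would have only two neighbours. Thus, if $x$ or $y$ belongs to a branch set, it is joined to $u$ or $v$ by a subpath of $L$ inside that branch set. Remove $x$ and $y$ from the branch sets. Each still contains a terminal of $H_0^+$, and the edge $uv$ restores any connection or adjacency that used $L$. This gives a rooted $K_4$-minor in $H_0^+$, a contradiction. ∎

### 4.2 Dynamic programming when terminals lie on a cycle

We use the recurrence of [3, 4], with Lemma 3 in place of planarity.

**Lemma 8.** *A connected admissible instance can be solved in $O(n^4)$ time if it has at most three terminals, or if a cycle through all terminals is given.*

*Proof.* Number the terminals $t_1,\dots,t_k$, following the cycle if $k\ge4$. We may assume $k\ge2$. For each vertex $v$ and each non-empty interval $I$ of $\{1,\dots,k\}$, define $D(\{i\},v)=\operatorname{dist}(t_i,v)$ and, for $|I|\ge2$,
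$$D(I,v)=\min_{z\in V(G)}\Big(\operatorname{dist}(v,z)+\min_{J,J'}\big(D(J,z)+D(J',z)\big)\Big),$$
where $J,J'$ range over the partitions of $I$ into two non-empty intervals.

All distances take $O(n^3)$ time. For each of the $O(k^2)$ intervals, the inner minima take $O(kn)$ time in total and the outer minima take $O(n^2)$. Unrolling the recurrence gives an edge set of weight at most $D(I,v)$ that connects $v$ to every $t_i$ with $i\in I$. So it suffices to show that $D(\{1,\dots,k\},t_k)\le\operatorname{opt}(G)$.

Let $S$ be an optimal tree whose leaves are terminals, rooted at $t_k$. Let $S_v$ be the subtree consisting of $v$ and its descendants, and let $I_v=\{i:t_i\in S_v\}$, which is non-empty. We claim that $I_v$ is an interval. Otherwise $v\ne t_k$, and there are $a<b<c<k$ with $a,c\in I_v$ and $b\notin I_v$. Then $S_v$ contains a $t_a$–$t_c$ path and $S-V(S_v)$ contains a $t_b$–$t_k$ path, contradicting Lemma 3.

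Thus $I_v$ is partitioned into the intervals $I_{v'}$ of the children $v'$ of $v$, together with $\{i\}$ if $v=t_i$. In the latter case $D(\{i\},v)=0$. Merge these intervals from left to right, always taking $z=v$. The triangle inequality and induction from the leaves give
$$D(I_v,v)\le\sum_{v'}D(I_{v'},v)\le\sum_{v'}\big(w(vv')+D(I_{v'},v')\big)\le w(S_v).$$
Taking $v=t_k$ completes the proof. ∎

### 4.3 Preprocessing

Discard the components without terminals. If more than one component remains there is no solution, so assume that $G$ is connected.

For each block $B$ of $G$, contracting all edges outside $B$ gives an admissible instance on $B$. An edge set is a solution of $G$ exactly when its restriction to each block solves that block's instance. Indeed, contraction preserves connections. Conversely, a path between two terminals enters and leaves each block it uses at terminals of that block's instance, so it can be rerouted through the block solutions.

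The blocks can be found in linear time [8] and have fewer than $2n$ vertices in total. Blocks with a single edge are trivial. It therefore suffices to prove Theorem 1 for 2-connected graphs.

### 4.4 Our algorithm

> **Algorithm 1.** The input is a 2-connected admissible instance.
>
> 1. Let $C$ be any cycle.
> 2. While $|T|\ge4$ and $C$ misses a terminal, apply Lemma 4.
>    - In outcome 1, replace $C$ by the new cycle.
>    - In outcome 2, renumber so that $|A_3|\ge|A_1|,|A_2|$. Compute the profiles of $H_1$ and $H_2$ recursively and combine them by Lemma 5. Replace the instance by $G'$, and $C$ by $P_3\cup L$.
> 3. Solve the current instance by Lemma 8, and undo the replacements in reverse order by Lemma 6.

The profile of $H_i$ takes four recursive calls on the graph $H_i+uv$. In the first three, $uv$ has weight $w(P_i)$, so it can be exchanged for $P_i$ at no extra cost. The terminal sets $T_i\cup\{u\}$, $T_i\cup\{v\}$ and $T_i\cup\{u,v\}$ then give $\alpha_i$, $\beta_i$ and $\gamma_i$. In the fourth call, $uv$ has weight $0$ and the terminal set is $T_i\cup\{u,v\}$. Discarding $uv$ from its answer gives a set attaining $\delta_i$.

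By Lemma 7 and Observation 2, every instance that arises is 2-connected and admissible. Correctness therefore follows from Lemmas 6 and 8 by induction on $n$.

**Runtime analysis.** Each iteration reduces the number of terminals outside $C$. In outcome 2, this is because every terminal missed by the new cycle lies outside $P_1\cup P_2\cup P_3$, and this union contains the old cycle and a further terminal. So there are at most $n$ iterations. The number of vertices never increases.

Define the *size* of an $n$-vertex instance as $s=n-3$. An instance of size $0$ is a triangle and takes constant time. Choose $c$ so that a call of size $s\ge1$ takes at most $cs^4$ time apart from its recursive calls of positive size.

The graph $H_i$ has size $|A_i|-1$. This is less than $s/2$, since the choice of $A_3$ gives $2|A_i|+3\le n$. A replacement lowers the size of the current graph by $|A_1|+|A_2|-2$, which is exactly the sum of the sizes of $H_1$ and $H_2$. Hence the sizes $s_1,s_2,\dots$ of all pieces $H_i$ arising in the loop satisfy
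$$s_j<s/2\qquad\text{and}\qquad\sum_j s_j\le s.$$
By induction, a call of size $s\ge1$ takes total time at most $2cs^4$, because
$$cs^4+4\sum_j 2cs_j^4\ \le\ cs^4+8c\,(s/2)^3\,s\ =\ 2cs^4 .$$
This proves Theorem 1. ∎
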